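\documentclass{article}

\title{Homomorphism and subgroup counts\\ that are monoidal Morita invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\maketitle

\begin{abstract}
Shimizu proved that finite groups with monoidally equivalent module categories have the same number of elements of each order. We determine all finite groups $\Gamma$ for which the number of subgroups isomorphic to $\Gamma$ is an invariant in this sense, over any given field. We also characterize the finitely generated groups $\Gamma$ for which $\#\Hom(\Gamma,-)$ is an invariant over every field. For virtually polycyclic $\Gamma$, this happens exactly when a subgroup of odd index is the fundamental group of a compact orientable 3-manifold.
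\end{abstract}

\section{Introduction}

Let $k$ be a field. Finite groups $G$ and $G'$ are {\em $k$-isocategorical} if their module categories $\Mod(kG)$ and $\Mod(kG')$ are equivalent as $k$-linear monoidal categories. Such groups need not be isomorphic. They were classified over $\C$ by Etingof and Gelaki \cite{EG} and by Davydov \cite{Dav}, and over arbitrary fields by Galindo \cite{Gal}. We call a function of finite groups a {\em monoidal Morita invariant over $k$}, or just an {\em invariant over $k$}, if it takes equal values on $k$-isocategorical groups. For a finitely generated group $\Gamma$, put
\[
  h_\Gamma(G)=\#\Hom(\Gamma,G).
\]

Shimizu \cite[Theorem~1.1]{Shi} proved that the number of elements of order $n$, or equivalently the number of cyclic subgroups of order $n$, is an invariant over every field. Over $\C$ this also follows from work of Ng and Schauenburg \cite{NS}. It is the first sieve in Sato's recent classification of the isocategorical groups of order $64$ \cite{Sato}. Other known invariants include the Witt ring \cite{GM} and the odd Adams operations \cite{MS}. On the other hand, Meir and Szymik \cite[\S3]{MS} record a pair of isocategorical groups with different numbers of conjugacy classes of subgroups. Our first theorem says exactly how far Shimizu's theorem extends.

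\begin{theorem}
  \label{thm:A}
  Let $k$ be a field of characteristic different from $2$, and let $\Gamma$ be a finite group.

  {\rm (a)} $h_\Gamma$ is an invariant over $k$ if and only if $\Gamma$ has no subgroup isomorphic to $C_2\times C_2$.

  {\rm (b)} The number of subgroups isomorphic to $\Gamma$ is an invariant over $k$ if and only if either the Sylow $2$-subgroups of $\Gamma$ are cyclic, or they are generalized quaternion and the center of $\Gamma$ has odd order.
\end{theorem}

In characteristic $2$, isocategorical groups are isomorphic (Lemma~\ref{lem:classification}), so every field is accounted for. For example, when $\operatorname{char}k\neq2$, the numbers of subgroups isomorphic to $S_3$ and to the Frobenius group $C_3^2\rtimes Q_8$ are invariants, while those for $Q_8$ and $A_4$ are not.

Shimizu \cite[Theorem~1.2]{Shi} also showed, using Reshetikhin--Turaev invariants, that $h_\Gamma$ is an invariant when $\Gamma$ is the fundamental group of a closed oriented 3-manifold. We prove that 3-manifolds account for every invariant of the form $h_\Gamma$, in the following sense.

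\begin{theorem}
  \label{thm:B}
  For a finitely generated group $\Gamma$, the following are equivalent.

  {\rm (i)} $h_\Gamma$ is an invariant over $\C$.

  {\rm (ii)} $h_\Gamma$ is an invariant over every field.

  {\rm (iii)} Every non-split extension of $\Gamma$ by a finite abelian group remains non-split after pulling back along some homomorphism $\pi_1(N)\to\Gamma$, where $N$ is a closed oriented 3-manifold.
\end{theorem}

For a large class of groups the condition takes a geometric form.

\begin{theorem}
  \label{thm:C}
  Let $k$ be a field containing a primitive fourth root of unity, and let $\Gamma$ be virtually polycyclic. Then $h_\Gamma$ is an invariant over $k$ if and only if $\Gamma$ has a subgroup of finite odd index that is the fundamental group of a compact orientable 3-manifold.
\end{theorem}

Over such a field, it follows that the number of commuting $n$-tuples is an invariant exactly when $n\le3$, and that the number of conjugacy classes of elements of order $n$ is an invariant exactly when $n$ is odd. Theorem~\ref{thm:C} fails for general finitely presented groups, and no algorithm decides whether the conditions of Theorem~\ref{thm:B} hold. The ``if'' part of Theorem~\ref{thm:C} is valid over every field; we do not determine the exact answer for infinite $\Gamma$ over the remaining fields of characteristic different from $2$.

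The proofs use the degree two cohomology class by which Etingof and Gelaki modify a group law. This class is the obstruction to lifting a symplectic action to a Heisenberg group. For the full symplectic group it was studied by Griess \cite{Gri}, and Galindo \cite{Gal2} has determined when it vanishes there. We instead fix the acting group and let the module vary. The positive statements then follow quickly, and most of the work goes into the converses.

Section~\ref{sec:prelim} recalls the obstruction class and its role in the classification. Section~\ref{sec:invariants} shows that its vanishing is equivalent to the invariance of $h_\Gamma$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:subgroups}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:topology}. Section~\ref{sec:examples} contains examples.

We write $C_n$ for the cyclic group of order $n$ and $\widehat\Gamma$ for the profinite completion of $\Gamma$. We put $\T=\mathbb{Q}/\Z$ and identify $\F_2$ with $\frac12\Z/\Z\subset\T$. Manifolds are connected. Actions and cochains of profinite groups are continuous, with discrete coefficients.

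\section{Preliminaries}
\label{sec:prelim}

The results of this section are essentially those of \cite{EG, Dav, Gal}. We include proofs because we need degenerate forms and control of the base field.

\subsection{The obstruction class of a form}

Let $\Gamma$ be a discrete or profinite group. A {\em form over $\Gamma$} is a finite $\Gamma$-module $M$ with a $\Gamma$-invariant biadditive map $\omega:M\times M\to\T$ such that $\omega(x,x)=0$ for all $x$. It may be degenerate. The form is {\em elementary} if $2M=0$. It is {\em quadratic} if, in addition,
\[
  \omega(x,y)=q(x+y)+q(x)+q(y)
\]
for some $\Gamma$-invariant function $q:M\to\F_2$. Put $A=\Hom(M,\T)$. The group $\Gamma$ acts on functions on $M$ by $(gf)(x)=f(g^{-1}x)$, and similarly on functions on $M\times M$.

Using a cyclic decomposition of $M$, choose a biadditive $J:M\times M\to\T$ with $\omega(x,y)=J(x,y)-J(y,x)$. In the quadratic case we always take $J(x,x)=q(x)$. The map $e_g=gJ-J$ is symmetric. Since $\T$ is divisible, there is a function $z_g:M\to\T$ with
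\begin{equation}
  \label{eq:z}
  z_g(x+y)=z_g(x)+z_g(y)+e_g(x,y).
\end{equation}
Choose $z_g$ to depend only on the image of $g$ in $\Aut(M)$, with $z_1=0$. As $e_{gh}=ge_h+e_g$, the function
\[
  b(g,h)=gz_h-z_{gh}+z_g
\]
lies in $A$, and $b$ is a $2$-cocycle. Changing the $z_g$ changes $b$ by a coboundary. A change of $J$ is compensated by adding $gf-f$ to $z_g$ for a suitable function $f$, and this leaves $b$ unchanged. We therefore have a well-defined class
\[
  b(\omega)\in H^2(\Gamma;A).
\]

Let $E$ be the set $\T\times M$ with the product $(s,x)(t,y)=(s+t+J(x,y),x+y)$, and write $\zeta(t)=(t,0)$. If $X,Y\in E$ lie over $x,y\in M$, then $XY=\zeta(\omega(x,y))YX$. By a {\em lifting} we mean an action of $\Gamma$ on the group $E$ that fixes $\zeta(\T)$ pointwise and induces the given action on $M$.

\begin{lemma}
  \label{lem:basic}
  {\rm (a)} $b(\omega)$ is natural for homomorphisms of groups and of modules.

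  {\rm (b)} $2b(\omega)=0$.

  {\rm (c)} $b(\omega)=0$ if and only if there is a lifting. Every lifting factors through a finite quotient of $\Gamma$.

  {\rm (d)} Let $m$ be the exponent of $M$. Then $2mz_g=0$, and $mz_g=0$ if $m$ is odd. If the form is quadratic, then $2z_g=0$, and every lifting preserves the subgroup $E_0=\F_2\times M$.
\end{lemma}

\begin{proof}
  For (a), pull back $J$ and the $z_g$. The class is additive in $\omega$, and for $2\omega$ we may take the invariant map $J=\omega$; this gives (b). The automorphisms of $E$ that fix $\zeta(\T)$ and induce $g$ on $M$ are the maps
  \[
    (t,x)\longmapsto(t-z_g(gx),\,gx),
  \]
  where $z_g$ runs over the finitely many solutions of \eqref{eq:z}. A choice of such maps is multiplicative exactly when $z_{gh}=gz_h+z_g$. This proves (c). For (d), use $0=z_g(mx)=mz_g(x)+\binom m2e_g(x,x)$, and note that $e_g(x,x)=0$ in the quadratic case.
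\end{proof}

\subsection{Isocategorical groups}

By Schauenburg's theory \cite{Sch}, reviewed in \cite[\S2.2]{Shi}, $G$ and $G'$ are $k$-isocategorical if and only if the Hopf algebra $kG'$ is isomorphic to a Drinfeld twist of $kG$. The relation is therefore preserved by field extensions, and by taking direct products with a fixed finite group.

Let $A$ be a normal abelian subgroup of a finite group $G$. Put $K=G/A$ and $M=\Hom(A,\T)$, and let $(M,\omega)$ be a form over $K$. Let $G_\omega$ be the set $G$ with the product $g*h=b(g,h)gh$. If the extension $G$ has class $\varepsilon\in H^2(K;A)$, then $G_\omega$ has class $\varepsilon+b(\omega)$.

\begin{lemma}
  \label{lem:twist}
  Suppose that $nM=0$, that $nz_g=0$ for all $g$, and that $k$ contains a primitive $n$-th root of unity. Then $G$ and $G_\omega$ are $k$-isocategorical.
\end{lemma}

\begin{proof}
  Fix an embedding $\exp:\frac1n\Z/\Z\to k^\times$, and identify $kA$ with the algebra of $k$-valued functions on $M$. The bicharacter $F=\exp(J)\in kA\otimes kA$ is a twist. The comultiplication $\Delta^F=F\Delta(-)F^{-1}$ agrees with $\Delta$ on $kA$, and $\Delta^F(g)=\exp(-e_g)(g\otimes g)$ for $g\in G$. By \eqref{eq:z}, the $|G|$ distinct elements $\tilde g=\exp(z_g)g$ are grouplike. They satisfy $\tilde g\tilde h=\widetilde{g*h}$. Hence the twisted Hopf algebra is $kG_\omega$.
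\end{proof}

\begin{lemma}
  \label{lem:classification}
  If $G$ and $G'$ are $k$-isocategorical, then $G'\cong G_\omega$ for some $A$ and $\omega$ as above, with $|A|$ invertible in $k$. If $\operatorname{char}k=2$, then $G'\cong G$.
\end{lemma}

\begin{proof}
  We follow \cite[\S3]{EG}, and may assume that $k$ is algebraically closed. Transport the symmetry of $\Mod(kG')$ to $\Mod(kG)$. It is given by a universal $R$-matrix with $R_{21}=R^{-1}=(S\otimes\mathrm{id})R$. By \cite{Rad}, the left and the right tensorands of $R$ span Hopf subalgebras, and the second is isomorphic as an algebra to the dual of the first. Here the two coincide, so both equal $kA$ for a subgroup $A$ with $kA\cong(kA)^*$ as algebras. Thus $A$ is abelian and $|A|$ is invertible in $k$. Since $R$ commutes with every $g\otimes g$, the subgroup $A$ is normal and $R$ is an invariant bicharacter of $M$. It satisfies $R(x,y)R(y,x)=1$.

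  Suppose that $R(x,x)=-1\neq1$ for some $x$, and let $v\in kG$ be an eigenvector of $A$ with character $x$. For every $r$, each transposition acts on $v^{\otimes r}$ by $-1$. This is impossible, because a finite-dimensional $kG'$-module has no nonzero antisymmetric $r$-tensors when $r$ is large.

  Hence $R=\exp(\omega)$ for a form $\omega$. By Lemma~\ref{lem:basic}(d), the twist $F$ in Lemma~\ref{lem:twist} is available, and it changes $R$ into $F_{21}RF^{-1}=1$. So $\Mod(kG')$ and $\Mod(kG_\omega)$ are equivalent as symmetric monoidal categories. Symmetric fiber functors on their finite-dimensional objects are unique up to isomorphism over an algebraically closed field \cite[Theorem~3.2]{DM}, so $G'\cong G_\omega$. In characteristic $2$, the order of $A$ is odd, and $b(\omega)=0$ by Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Invariants associated with groups}
\label{sec:invariants}

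\begin{definition}
  A form is {\em obstructed} if $b(\omega)\ne0$. A group is {\em unobstructed} if there is no obstructed form over it.
\end{definition}

\begin{theorem}
  \label{thm:criterion}
  Let $\Gamma$ be a finitely generated group.

  {\rm (a)} If $\Gamma$ is unobstructed, then $h_\Gamma$ is an invariant over every field.

  {\rm (b)} If $\Gamma$ has an obstructed form, then $h_\Gamma$ is not an invariant over $\C$. If the form is elementary, $\C$ may be replaced by any field containing a primitive fourth root of unity. If it is quadratic, $\C$ may be replaced by any field of characteristic different from $2$.
\end{theorem}

\begin{proof}
  Let $G$ be an extension of $K$ by $A$ with class $\varepsilon$. A homomorphism $f:\Gamma\to K$ lifts to $G$ if and only if $f^*\varepsilon=0$. Its lifts then form a torsor under the finite group $Z^1(\Gamma;A_f)$, where $\Gamma$ acts on $A_f=A$ through $f$. Hence
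  \begin{equation}
    \label{eq:count}
    h_\Gamma(G)=\sum_{f^*\varepsilon=0}\#Z^1(\Gamma;A_f),\qquad
    h_\Gamma(G_\omega)=\sum_{f^*\varepsilon+f^*b(\omega)=0}\#Z^1(\Gamma;A_f).
  \end{equation}
  If $\Gamma$ is unobstructed, then $f^*b(\omega)=0$ for all $f$. So (a) follows from Lemma~\ref{lem:classification}.

  For (b), let $K$ be the image of $\Gamma$ in $\Aut(M)$, and take $G=A\rtimes K$. The first sum in \eqref{eq:count} runs over all $f$, while the second omits the given surjection $\Gamma\to K$. Thus $h_\Gamma(G)>h_\Gamma(G_\omega)$. By Lemmas~\ref{lem:basic}(d) and~\ref{lem:twist}, these groups are isocategorical over the stated fields.
\end{proof}

We need the following permanence properties.

\begin{lemma}
  \label{lem:heredity}
  {\rm (a)} A form over a discrete group $\Gamma$ is obstructed if and only if it is obstructed as a form over $\widehat\Gamma$.

  {\rm (b)} A group with an unobstructed subgroup of finite odd index is unobstructed.

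  {\rm (c)} Let $\Delta$ be a retract of $\Gamma$, a subgroup of finite index in a discrete group $\Gamma$, or a closed subgroup of a profinite group $\Gamma$. If $\Delta$ has an obstructed form, then so does $\Gamma$. The same holds for obstructed elementary forms and for obstructed quadratic forms.
\end{lemma}

\begin{proof}
  Part (a) follows from Lemma~\ref{lem:basic}(c). Part (b) follows from Lemma~\ref{lem:basic}(b), since restriction to a subgroup of odd index is injective on classes killed by $2$.

  For a retract, pull the form back along the retraction. If $\Delta$ has finite index, give the induced module $M'=\bigoplus_{g\in\Gamma/\Delta}gM$ the orthogonal sum $\omega'$ of the translates of $\omega$, and do the same with $q$ in the quadratic case. The inclusion $M\to M'$ is $\Delta$-linear and pulls $\omega'$ back to $\omega$. So $b(\omega')=0$ would imply $b(\omega)=0$. Finally, if $\Delta$ is closed, choose an open normal subgroup $U$ of $\Gamma$ such that $U\cap\Delta$ acts trivially on $M$. The form extends to the open subgroup $\Delta U$, remains obstructed, and can be induced to $\Gamma$.
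\end{proof}

The next lemma, in the spirit of Lov\'asz \cite{Lov}, shows that the failure of invariance cannot cancel in a linear combination.

\begin{lemma}
  \label{lem:linear}
  Let $\Gamma_1,\dots,\Gamma_r$ be finitely generated groups, no two of which have the same finite quotients. Let $c_1,\dots,c_r$ be nonzero rational numbers. If $\sum_ic_ih_{\Gamma_i}$ is an invariant over $k$, then so is each $h_{\Gamma_i}$.
\end{lemma}

\begin{proof}
  By M\"obius inversion over subgroups, $h_{\Gamma_i}$ determines the number of surjections from $\Gamma_i$ onto each finite group. Thus the $h_{\Gamma_i}$ are distinct characters of the monoid of finite groups under direct product, and so they are linearly independent. If $G$ and $G'$ are $k$-isocategorical, then so are $G\times H$ and $G'\times H$. Hence
  \[
    \sum_ic_i\bigl(h_{\Gamma_i}(G)-h_{\Gamma_i}(G')\bigr)h_{\Gamma_i}(H)=0
  \]
  for every finite group $H$, and all coefficients vanish.
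\end{proof}

Our basic examples of unobstructed groups come from 3-manifolds. For closed manifolds, the last assertion below can be deduced from \cite[Theorem~1.2]{Shi} and Theorem~\ref{thm:criterion}(b). We give a direct proof instead. Poincar\'e duality is applied to a different lifting problem for 3-manifold groups in \cite[Corollary~4.4]{Sca}.

\begin{proposition}
  \label{prop:manifold}
  For every form over $\Gamma$ and every $\xi\in H^1(\Gamma;M)$, we have $b(\omega)\cup\xi=0$ in $H^3(\Gamma;\T)$. Consequently, the fundamental group of a compact orientable 3-manifold is unobstructed.
\end{proposition}

\begin{proof}
  Represent $\xi$ by a cocycle, so that $\xi_{gh}=\xi_g+g\xi_h$. Define $\T$-valued cochains by $u(g,h)=z_g(g\xi_h)$ and $v(g,h)=J(\xi_g,g\xi_h)$. By \eqref{eq:z} and biadditivity,
  \begin{align*}
    \delta u(g,h,l)&=z_h(h\xi_l)-z_{gh}(gh\xi_l)+z_g(g\xi_h+gh\xi_l)-z_g(g\xi_h)\\
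    &=b(g,h)(gh\xi_l)+e_g(g\xi_h,gh\xi_l),\\
    \delta v(g,h,l)&=J(\xi_h,h\xi_l)-J(g\xi_h,gh\xi_l)=e_g(g\xi_h,gh\xi_l).
  \end{align*}
  Hence $b\cup\xi=\delta(u-v)$.

  Let $N$ be a closed oriented 3-manifold and $\Gamma=\pi_1(N)$. Then $H^1(\Gamma;M)=H^1(N;M)$, and $H^2(\Gamma;A)$ injects into $H^2(N;A)$. The cup product pairing $H^2(N;A)\times H^1(N;M)\to\T$ is perfect, so $b(\omega)=0$. The fundamental group of a compact orientable 3-manifold with boundary is a retract of that of its double, and Lemma~\ref{lem:heredity}(c) applies.
\end{proof}

\section{Application to numbers of subgroups}
\label{sec:subgroups}

In this section we construct obstructed forms from involutions and deduce Theorem~\ref{thm:A}.

\subsection{Obstructions from involutions}

\begin{lemma}
  \label{lem:involutions}
  Let $s_1,\dots,s_r\in\Gamma$ be involutions with $r\geq1$ and $s_1\cdots s_r=1$. Suppose that their images under some homomorphism from $\Gamma$ to a finite elementary abelian $2$-group $Q$ are distinct and nontrivial. Then $\Gamma$ has an obstructed elementary form. If $r$ is odd, it has an obstructed quadratic form.
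\end{lemma}

\begin{proof}
  Choose $\lambda_1,\dots,\lambda_r\in\F_2$ with nonzero sum, all of them nonzero if $r$ is odd. Any two of the $s_i$ are linearly independent in $Q$. So there are homomorphisms $\chi_{ij}=\chi_{ji}:Q\to\F_2$ with $\chi_{ij}(s_i)=\lambda_j$ for all $i,j$. On the free $\F_2Q$-module $L$ with basis $w_1,\dots,w_r$, define a bilinear map by
  \[
    \omega(gw_i,hw_j)=\chi_{ij}(gh)\qquad(g,h\in Q).
  \]
  It is invariant and symmetric, and its diagonal entries vanish. Hence it is a form.

  Put $m_i=w_i+s_iw_i$. Then $\omega(gm_i,hw_j)=\chi_{ij}(s_i)=\lambda_j$ for all $g,h,i,j$. Therefore the submodule $L_0$ spanned by the elements $gm_i+hm_j$ lies in the radical, and $\omega$ descends to $M=L/L_0$. All the $gm_i$ have the same image $m\in M$, which is fixed by $\Gamma$.

  If $r$ is odd, let $q$ be the quadratic form on $L$ with polarization $\omega$ that vanishes on every $gw_i$. It is invariant, and $q(gm_i)=\lambda_i$. Thus $q(gm_i+hm_j)=\lambda_i+\lambda_j+\omega(gm_i,hm_j)=0$. Since $q$ is additive on the radical, it descends to $M$.

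  Suppose there is a lifting. As $m$ is fixed, there is a homomorphism $\psi:\Gamma\to\T$ such that $g(X)=\zeta(\psi(g))X$ for every $X\in E$ over $m$. Let $W_i\in E$ lie over $w_i$. Then $X=W_i\,s_i(W_i)$ lies over $m$, and
  \[
    s_i(X)=s_i(W_i)\,W_i=\zeta(\omega(s_iw_i,w_i))X=\zeta(\lambda_i)X.
  \]
  Hence $\psi(s_1\cdots s_r)=\sum_i\lambda_i\neq0$, a contradiction.
\end{proof}

\begin{proposition}
  \label{prop:three}
  {\rm (a)} $C_2\times C_2$ has an obstructed quadratic form.

  {\rm (b)} $\Z^2\rtimes C_2$, where $C_2$ acts by $-1$, has an obstructed elementary form.

  {\rm (c)} $\Z\times C_2$ has an obstructed elementary form.
\end{proposition}

\begin{proof}
  For (a), apply Lemma~\ref{lem:involutions} to the three involutions. For (b), let $x,y$ generate $\Z^2$ and let $s$ generate $C_2$. Apply the lemma to $s$, $xs$, $ys$, $yx^{-1}s$ and the quotient $Q=(\Z/2)^2\times C_2$.

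  For (c), let $t$ and $s$ generate $\Z$ and $C_2$. Let $M$ have $\F_2$-basis $m,w,u,v$, where $\omega(m,w)$ and $\omega(u,v)$ are nonzero and the other pairs of basis vectors are orthogonal. Define
  \[
    sw=w+m,\qquad tw=w+u,\qquad tv=v+m,
  \]
  with all other basis vectors fixed. These are commuting involutions preserving $\omega$.

  Suppose there is a lifting. Choose $W$ over $w$ and $V$ over $v$, and put $X=W\,s(W)$. As in Lemma~\ref{lem:involutions}, $X$ lies over $m$ and $s(X)=\zeta(\frac12)X$. Write $s(V)=\zeta(\alpha)V$ and $t(V)=\zeta(\beta)VX$. Then
  \[
    ts(V)=\zeta(\alpha+\beta)VX,\qquad st(V)=\zeta(\alpha+\beta+\tfrac12)VX,
  \]
  which contradicts $st=ts$.
\end{proof}

\subsection{The number of subgroups of a given type}

Recall that a finite group has no subgroup $C_2\times C_2$ if and only if its Sylow $2$-subgroups are cyclic or generalized quaternion. We count $Q_8$ among the generalized quaternion groups.

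\begin{proof}[Proof of Theorem~\ref{thm:A}]
  (a) Cyclic and generalized quaternion groups are subgroups of $SU(2)=S^3$, so they are fundamental groups of closed oriented 3-manifolds. If $\Gamma$ has such a Sylow $2$-subgroup, it is unobstructed by Proposition~\ref{prop:manifold} and Lemma~\ref{lem:heredity}(b). Otherwise it has an obstructed quadratic form, by Proposition~\ref{prop:three}(a) and Lemma~\ref{lem:heredity}(c). Now apply Theorem~\ref{thm:criterion}.

  (b) Let $s_\Gamma(G)$ be the number of subgroups of $G$ isomorphic to $\Gamma$. Sorting homomorphisms by their kernels gives
  \begin{equation}
    \label{eq:mobius}
    |\Aut(\Gamma)|\,s_\Gamma=\sum_{D\trianglelefteq\Gamma}\mu(1,D)\,h_{\Gamma/D},
  \end{equation}
  where $\mu$ is the M\"obius function of the lattice of normal subgroups. As in any finite lattice, $\mu(1,D)=0$ unless $D$ is a join of atoms, that is, a product of minimal normal subgroups.

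  If the Sylow $2$-subgroups of $\Gamma$ are cyclic, the same is true of every quotient, and $s_\Gamma$ is an invariant by (a). Suppose they are generalized quaternion and the center has odd order. A nonabelian simple group has neither cyclic nor generalized quaternion Sylow $2$-subgroups, by Burnside's normal complement theorem, the odd order theorem, and the Brauer--Suzuki theorem \cite{BS}. So every minimal normal subgroup of $\Gamma$ is elementary abelian. One of even order would have order $2$ and would be central. Hence every $D$ contributing to \eqref{eq:mobius} has odd order, and $s_\Gamma$ is again an invariant by (a).

  Conversely, let $s_\Gamma$ be an invariant. Collect isomorphic quotients in \eqref{eq:mobius} and apply Lemma~\ref{lem:linear}. The coefficient of $h_\Gamma$ is $1$, so by (a) the Sylow $2$-subgroups are cyclic or generalized quaternion. Suppose they are generalized quaternion and $z$ is a central involution. Then $\langle z\rangle$ is the only normal subgroup of order $2$, so the coefficient of $h_{\Gamma/\langle z\rangle}$ is $-1$. This function is therefore an invariant. But $\Gamma/\langle z\rangle$ contains $Q_8/\langle z\rangle\cong C_2\times C_2$, contradicting (a).
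\end{proof}

\section{Relations to low-dimensional topology}
\label{sec:topology}

\subsection{Detection by closed 3-manifolds}

The proof of Theorem~\ref{thm:B} uses the spectral sequence of $M\rtimes\Gamma$. Its connection with $b(\omega)$ is known; see \cite[\S3]{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  By Theorem~\ref{thm:criterion}, each of (i) and (ii) says that $\Gamma$ is unobstructed. By Proposition~\ref{prop:manifold}, every class $b(\omega)$ pulls back to zero on every closed oriented 3-manifold group. So (iii) implies that $\Gamma$ is unobstructed.

  Conversely, let $\Gamma$ be unobstructed. Let $A$ be a finite $\Gamma$-module and $0\neq a\in H^2(\Gamma;A)$. Put $M=\Hom(A,\T)$ and $\Pi=M\rtimes\Gamma$, and consider the Lyndon--Hochschild--Serre spectral sequence
  \[
    E_2^{p,q}=H^p(\Gamma;H^q(M;\T))\Longrightarrow H^{p+q}(\Pi;\T).
  \]
  The group $H^2(M;\T)$ is identified with the alternating biadditive maps on $M$ by taking commutators. An element of $E_2^{0,2}$ is thus the class of the extension $E$ attached to a form over $\Gamma$. This form has a lifting, and $E\rtimes\Gamma$ is a central extension of $\Pi$ that restricts to $E$. Hence $d_2$ vanishes on $E_2^{0,2}$. It follows that $E_\infty^{2,1}$ is a subgroup of $E_2^{2,1}=H^2(\Gamma;A)$.

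  Let $\xi\in H^1(\Pi;M)$ be the class of the cocycle $(x,g)\mapsto x$, and denote the inflation of $a$ to $\Pi$ again by $a$. The restriction of $\xi$ to $M$ is the identity map. By multiplicativity of the spectral sequence, $a\cup\xi\in H^3(\Pi;\T)$ has filtration at least $2$ and has image $\pm a$ in $E_\infty^{2,1}$. In particular, $a\cup\xi\neq0$.

  We have $H^3(\Pi;\T)=\Hom(H_3(\Pi;\Z),\T)$. Moreover, $H_3(\Pi;\Z)$ is generated by images of fundamental classes of closed oriented 3-manifolds \cite{Thom}. So there are such a manifold $N$ and a homomorphism $f:\pi_1(N)\to\Pi$ with $f^*a\cup f^*\xi\neq0$. Then $f^*a\neq0$, and the composite $\pi_1(N)\to\Pi\to\Gamma$ is as required in (iii).
\end{proof}

\subsection{Dimension and orientability}

We next show that the restrictions on dimension and orientability in Proposition~\ref{prop:manifold} are necessary. The forms will come from alternating cocycles. Let $P$ be a profinite group. A locally constant function $P^{n+1}\to\F_2$ is {\em alternating} if it is symmetric and vanishes whenever two arguments coincide. The following is a profinite version of a known fact about exterior cohomology; compare \cite{Pir}.

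\begin{lemma}
  \label{lem:alternating}
  If $P$ is torsion-free, every class in $H^n(P;\F_2)$ is represented by an alternating homogeneous cocycle.
\end{lemma}

\begin{proof}
  Let $C^n$ be the $P$-module of alternating functions on $P^{n+1}$. The complex $C^\bullet$ is the union, over the finite quotients $Q$ of $P$, of the cochain complexes of the simplices with vertex set $Q$. So it is a resolution of $\F_2$, contained in the standard resolution. It suffices to show that each $C^n$ is acyclic for $P$.

  Let $X_Q$ be the profinite space of $(n+1)$-element subsets of $P$ that map injectively to $Q$. Then $C^n$ is the union of the modules of locally constant functions $X_Q\to\F_2$, extended by zero. The stabilizer of a nonempty finite subset of $P$ is finite, so $P$ acts freely on $X_Q$. A free action of a profinite group on a profinite space has a continuous section \cite[\S5.6]{RZ}. Hence these modules are coinduced, and their union is acyclic.
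\end{proof}

\begin{theorem}
  \label{thm:dimension}
  Let $P$ be a torsion-free profinite group with no obstructed elementary form. Then:

  {\rm (a)} Every element of order $2$ in $H^2(P;\T)$ is divisible by $2$.

  {\rm (b)} The cohomological $2$-dimension $\cd_2P$ is at most $3$.
\end{theorem}

\begin{proof}
  Let $\alpha$ be an alternating homogeneous $n$-cocycle. It factors through a finite quotient $Q$ of $P$. Put $V=\F_2Q$ and let $I\subset V$ be the augmentation ideal. Let $\partial$ be the derivation of the exterior algebra $\Lambda V$ extending the augmentation. The complex $(\Lambda V,\partial)$ is exact, and $\partial\Lambda^{n+1}V=\Lambda^nI$. As a linear function on $\Lambda^{n+1}V$, the cocycle $\alpha$ vanishes on $\partial\Lambda^{n+2}V$. So there is an invariant linear map $\bar\alpha:\Lambda^nI\to\F_2$ with $\alpha=\bar\alpha\partial$, that is,
  \begin{equation}
    \label{eq:alpha}
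    \alpha(g_0,\dots,g_n)=\bar\alpha\bigl((g_0+g_1)\wedge(g_1+g_2)\wedge\cdots\wedge(g_{n-1}+g_n)\bigr).
  \end{equation}

  Below we abbreviate a value such as $c(g_0,g_1,g_2)$ to $c_{012}$. Given a lifting, any equivariant locally constant function $P^j\to M$ lifts to an equivariant locally constant function $P^j\to E$. Indeed, choose lifts where the first argument is $1$, and translate.

  (a) An element of order $2$ comes from $H^2(P;\F_2)$, so by Lemma~\ref{lem:alternating} it is represented by some $\alpha$ as above with $n=2$. Take $M=I$ and $\omega(x,y)=\bar\alpha(x\wedge y)$, and choose a lifting. Lift $x_{01}=g_0+g_1$ equivariantly to $X_{01}\in E$. Define $\T$-valued homogeneous cochains $c$ and $\varphi$ by
  \[
    X_{01}X_{12}=\zeta(c_{012})X_{02},\qquad X_{01}^2=\zeta(\varphi_{01}).
  \]
  Associativity shows that $c$ is a cocycle. By \eqref{eq:alpha}, $\omega(x_{01},x_{12})=\alpha_{012}$. Squaring the first equation therefore gives
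  \[
    \varphi_{01}+\varphi_{12}+\alpha_{012}=2c_{012}+\varphi_{02}.
  \]
  Thus $[\alpha]=2[c]$ in $H^2(P;\T)$.

  (b) By Lemma~\ref{lem:heredity}(c), the hypothesis passes to a Sylow pro-$2$ subgroup, which has the same $\cd_2$. So we may assume that $P$ is a pro-$2$ group. It is then enough to prove $H^4(P;\F_2)=0$ \cite[I.4.1]{Ser}.

  Let $\alpha$ be as above with $n=4$. Take $M=\Lambda^2I$ and $\omega(x,y)=\bar\alpha(x\wedge y)$. This form is quadratic. To see this, lift $x$ to $\tilde x\in\Lambda^2I_\Z$, where $I_\Z$ is the augmentation ideal of $\Z Q$. The reduction $x^{[2]}\in\Lambda^4I$ of $\frac12\tilde x\wedge\tilde x$ does not depend on the lift, and $(x+y)^{[2]}=x^{[2]}+y^{[2]}+x\wedge y$. So we may take $q(x)=\bar\alpha(x^{[2]})$.

  Choose a lifting; by Lemma~\ref{lem:basic}(d) it preserves $E_0$. The $M$-valued cocycle $y_{012}=\partial(g_0\wedge g_1\wedge g_2)$ satisfies $\omega(y_{012},y_{234})=\alpha_{01234}$, by \eqref{eq:alpha}. Lift it equivariantly to $Y_{012}\in E_0$, and define an $\F_2$-valued homogeneous cochain $c$ by
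  \[
    Y_{012}Y_{023}=\zeta(c_{0123})\,Y_{123}Y_{013}.
  \]
  We rewrite $Y_{012}Y_{023}Y_{034}$ in two ways. Applying the relation for $0123$, $0134$ and $1234$ in turn gives
  \[
    \zeta(c_{0123}+c_{0134}+c_{1234})\,Y_{234}Y_{124}Y_{014}.
  \]
  Applying the relation for $0234$, interchanging $Y_{012}$ and $Y_{234}$, and applying the relation for $0124$ gives
  \[
    \zeta(c_{0234}+\alpha_{01234}+c_{0124})\,Y_{234}Y_{124}Y_{014}.
  \]
  Hence $\alpha=\delta c$. By Lemma~\ref{lem:alternating}, $H^4(P;\F_2)=0$.
\end{proof}

A group $\Gamma$ is {\em good} in the sense of Serre if $H^*(\widehat\Gamma;A)\to H^*(\Gamma;A)$ is bijective for every finite module $A$.

\begin{corollary}
  \label{cor:aspherical}
  Let $N$ be a closed aspherical $d$-manifold whose fundamental group $\Gamma$ is good. If $d\geq4$, or if $d=3$ and $N$ is non-orientable, then $\Gamma$ has an obstructed elementary form. In all other cases, $\Gamma$ is the fundamental group of a compact orientable 3-manifold.
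\end{corollary}

\begin{proof}
  By goodness, $\cd_p\widehat\Gamma\le d$ for every prime $p$, so $\widehat\Gamma$ is torsion-free. Also $H^d(\widehat\Gamma;\F_2)\neq0$. For $d\geq4$, apply Theorem~\ref{thm:dimension}(b) and Lemma~\ref{lem:heredity}(a).

  If $d=3$ and $N$ is non-orientable, the torsion subgroup of $H_2(N;\Z)$ is $\Z/2$. Passing to the direct limit over finite coefficients, we get
  \[
    H^2(\widehat\Gamma;\T)=H^2(N;\T)\cong\T^r\oplus\Z/2
  \]
  for some $r$, and Theorem~\ref{thm:dimension}(a) applies. If $d\le2$, some disc bundle over $N$ is a compact orientable 3-manifold.
\end{proof}

\subsection{Virtually polycyclic groups}

We use three standard facts about a virtually polycyclic group $\Gamma$. It is good \cite[I.2.6]{Ser}. Every subgroup $\Delta$ is closed in the profinite topology \cite[Chapter~1]{Seg}, and consequently $\widehat\Delta\to\widehat\Gamma$ is injective. If $\Gamma$ is torsion-free, it is the fundamental group of a closed aspherical manifold \cite{AJ, Bau}.

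\begin{proof}[Proof of Theorem~\ref{thm:C}]
  The ``if'' part follows from Proposition~\ref{prop:manifold}, Lemma~\ref{lem:heredity}(b) and Theorem~\ref{thm:criterion}(a).

  Conversely, let $h_\Gamma$ be an invariant over $k$. By Theorem~\ref{thm:criterion}(b), $\Gamma$ has no obstructed elementary form. By Lemma~\ref{lem:heredity}(a) and (c), neither does any subgroup of $\Gamma$. In particular, $\Gamma$ contains none of the three groups in Proposition~\ref{prop:three}. If $\Gamma$ is finite, a Sylow $2$-subgroup is cyclic or generalized quaternion, and it is the required subgroup. Assume now that $\Gamma$ is infinite, and choose a torsion-free polycyclic normal subgroup $\Gamma_0$ of finite index.

  Suppose first that $\Gamma$ has no involution. The inverse image of a Sylow $2$-subgroup of $\Gamma/\Gamma_0$ has odd index. Its finite subgroups are $2$-groups, so it is torsion-free. By Corollary~\ref{cor:aspherical}, it is the fundamental group of a compact orientable 3-manifold.

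  Suppose next that $s\in\Gamma$ is an involution. The Fitting subgroup $F$ of $\Gamma_0$ is nontrivial, torsion-free and nilpotent, and it contains its centralizer in $\Gamma_0$. Since $\Gamma$ does not contain $\Z\times C_2$, the element $s$ centralizes no nontrivial element of $F$. It therefore acts by $-1$ on the rational Mal'cev Lie algebra of $F$, which forces that algebra to be abelian. So $F$ is free abelian and $s$ inverts it. By Proposition~\ref{prop:three}(b), $F\cong\Z$. Then $\Gamma_0/F$ embeds in $\Aut(\Z)$, and $\Gamma$ is virtually cyclic.

  Thus $\Gamma$ has a finite normal subgroup $D$ with quotient $\Z$ or $C_2*C_2$. Some element of infinite order centralizes $D$, so $|D|$ is odd. The extension splits: lift the generator in the first case, and lift the two generating involutions to involutions in the second. This gives a subgroup of index $|D|$ isomorphic to $\pi_1(S^1\times S^2)$ or to $\pi_1(\mathbb{RP}^3\#\mathbb{RP}^3)$.
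\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Commuting tuples and conjugacy classes}

\begin{corollary}
  Let $k$ contain a primitive fourth root of unity, and let $n\geq1$.

  {\rm (a)} The number of commuting $n$-tuples is an invariant over $k$ if and only if $n\le3$.

  {\rm (b)} The number of conjugacy classes of elements of order $n$ is an invariant over $k$ if and only if $n$ is odd.
\end{corollary}

\begin{proof}
  For (a), apply Corollary~\ref{cor:aspherical} to the $n$-torus, and then use Proposition~\ref{prop:manifold} and Theorem~\ref{thm:criterion}.

  For (b), the number of conjugacy classes of solutions of $g^d=1$ is $h_{\Z\times C_d}(G)/|G|$. So the number in question is
  \[
    \frac1{|G|}\sum_{d\mid n}\mu(n/d)\,h_{\Z\times C_d}(G).
  \]
  If $n$ is odd, every term is an invariant by Theorem~\ref{thm:C}. If $n$ is even, $\Z\times C_n$ contains $\Z\times C_2$ with finite index, so $h_{\Z\times C_n}$ is not an invariant. The group $\Z\times C_d$ has $C_e\times C_e$ as a quotient exactly when $e\mid d$. Hence Lemma~\ref{lem:linear} applies.
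\end{proof}

In Proposition~\ref{prop:three}(c), the action on $M=\F_2^4$ factors through $K=C_2\times C_2$. The groups $G=A\rtimes K$ and $G_\omega$ therefore have order $64$, which is the least order of a non-isomorphic $\C$-isocategorical pair \cite{GM}. They have equally many involutions. Applying \eqref{eq:count} to $\Z\times C_2$ and to $K$ shows that $G$ has more conjugacy classes of involutions, and more Klein four-subgroups, than $G_\omega$.

\subsection{Comparison with the Drinfeld double}

The braid invariants of \cite{Shi} depend only on the braided category of modules over the Drinfeld double. This category does not determine all the invariants in Theorem~\ref{thm:A}.

Let a generator of $C_3$ act on $U=\F_7$ as multiplication by $2$, and put
\[
  G=(U\oplus U)\rtimes C_3,\qquad G'=(U^*\oplus U)\rtimes C_3.
\]
These are the groups $U\rtimes K$ and $U^*\rtimes K$ for $K=U\rtimes C_3$. Their doubles over $\C$ therefore have braided equivalent module categories \cite{NN}. A subgroup isomorphic to $K$ contains exactly one $C_3$-invariant line, and each such line lies in seven of these subgroups. There are eight invariant lines for $G$ and two for $G'$. So $G$ has $56$ subgroups isomorphic to $K$, while $G'$ has $14$. By Theorem~\ref{thm:A}(b), this number is a monoidal Morita invariant.

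\subsection{Beyond polycyclic groups}

\begin{proposition}
  Let $n\geq2$ and $\Gamma=\langle a,t\mid tat^{-1}=a^n\rangle$. Then $h_\Gamma$ is an invariant over every field, but no subgroup of finite index in $\Gamma$ is the fundamental group of an orientable 3-manifold.
\end{proposition}

\begin{proof}
  Let $A$ be a finite $\Gamma$-module. The presentation complex is aspherical, so Fox calculus gives, naturally in $A$,
  \[
    H^2(\Gamma;A)=A\big/\bigl((1-a^n)A+(t-1-a-\cdots-a^{n-1})A\bigr).
  \]
  In $\Aut(A)$, the elements $a$ and $a^n$ are conjugate, so they generate the same subgroup, and $t$ normalizes it. Hence $H^2(\Gamma;A)=A/((1-a)A+(t-n)A)$. This is a quotient module of $A$ on which $a$ and $t$ act by scalars. Every nonzero class therefore remains nonzero in $H^2(\Gamma;B)$ for some quotient module $B$ of $A$ that is a cyclic group.

  If $A=\Hom(M,\T)$, then $B$ is dual to a submodule of $M$ that is a cyclic group, and any $\omega$ vanishes on it. By naturality, $b(\omega)=0$. Thus $\Gamma$ is unobstructed.

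  A subgroup of finite index contains $x=a^j$ and $y=t^j$ for some $j\geq1$. Here $x$ has infinite order and $yxy^{-1}=x^{n^j}$. In an orientable 3-manifold group, conjugate powers of an element of infinite order have exponents of equal absolute value \cite{Sha}.
\end{proof}

\begin{proposition}
  No algorithm decides, from a finite presentation of $\Gamma$, whether $h_\Gamma$ is an invariant over $\C$.
\end{proposition}

\begin{proof}
  Bridson and Wilton \cite{BW} proved that no algorithm decides whether a finitely presented group $\Delta$ has a nontrivial finite quotient. Put $\Gamma=(\Delta*\Delta)\times C_2$. If $\Delta$ has no such quotient, then $\widehat\Gamma=C_2$ and $\Gamma$ is unobstructed. If $Q$ is such a quotient, then $\Delta*\Delta$ maps onto the infinite virtually free group $Q*Q$, so a subgroup of finite index maps onto $\Z$. Hence $\Z\times C_2$ is a retract of a subgroup of finite index in $\Gamma$. By Proposition~\ref{prop:three}(c) and Lemma~\ref{lem:heredity}(c), $\Gamma$ has an obstructed form. Now apply Theorem~\ref{thm:criterion}.
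\end{proof}

\end{document}
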